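# Homogeneous vector-valued distributions on a Jordan algebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the identity component of the structure group of a simple Euclidean Jordan algebra of rank $r$. Blind proved that the $G$-homogeneous distributions of given degree, with values in an irreducible finite-dimensional representation, form a space of dimension $r+1$ if the representation is spherical, and are zero otherwise. We give a short proof. We filter this space by the number of positive eigenvalues allowed on the support, and show that each step is controlled by one value of a Laplace transform. We also recover Blind's results on distributions invariant under the semisimple part of $G$.

*AMS classification:* 46F10, 17C. *Key words:* homogeneous distributions, Jordan algebras, Laplace transform.

## I. Introduction.

Let $V$ be a simple Euclidean Jordan algebra of rank $r$, and $G$ the identity component of its structure group. The reader may keep in mind the real symmetric matrices of order $r$, on which $\mathrm{GL}^+(r,\mathbb R)$ acts by $X\mapsto gX\,{}^tg$. Given an irreducible finite-dimensional representation $\pi$ of $G$ and a complex number $s$, let $\mathcal H^s_\pi$ be the space of distributions on $V$ with values in $\pi$ that are $G$-homogeneous of degree $s$. The main theorem of B. Blind's paper [Bl.2] says that $\mathcal H^s_\pi$ has dimension $r+1$ when $\pi$ is spherical, and is zero otherwise. We prove it again here, for all $V$, $\pi$ and $s$. Section III gives the upper bound and the necessity of sphericity by a single argument, and Section IV gives the lower bound. In Section V we conclude, and then treat the distributions invariant under the semisimple part $G^1$ of $G$.

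The scalar case is due to F. Ricci and E. M. Stein for Hermitian matrices [Ri.-St.], to M. Muro, by microlocal analysis [Mu.], and to Blind in the Jordan setting [Bl.1]. J. A. C. Kolk and V. S. Varadarajan studied vector-valued distributions on the forward light cone [Kol.-Va.], and J. Hilgert and K.-H. Neeb studied vector-valued Riesz distributions on Jordan algebras [Hi.-Ne.].

The proof in [Bl.2] follows Ricci and Stein in sorting distributions by the *rank* of their support. It analyses transverse derivatives along each singular orbit, and then has to decide which solutions extend across the smaller orbits. This requires quasi-homogeneous distributions and the exact pole orders of the zeta distributions, which are obtained from their functional equation, separately for even and odd Peirce constant.

We sort distributions by the *number of positive eigenvalues* on their support. If this number is at most $k$, then completing $k$ positive squares leaves a distribution carried by the negative cone of a smaller algebra. There the Laplace transform applies, whatever the singularities along the boundary, and one of its values determines the distribution. The $r+1$ possible values of $k$ account for the dimension. None of the tools listed in the preceding paragraph is needed for the main theorem, nor is the classification of Jordan algebras.

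The ingredients are classical. The change of variables of Lemma II.1 is used in [Bl.1] and [Bl.2] to compute poles, and the families of Section IV are those of [Bl.2]. The Laplace transform is the usual tool for Riesz distributions ([Fa.-Ko.], Chapter VII). Removing the poles of a meromorphic family without losing dimension is a standard device (compare [Os.-Se.], [Mu.]). Our contribution is the filtration and its use in Proposition III.3.

## II. Background on Jordan algebras.

### A. Eigenvalues and subalgebras.

The facts recalled in A and B are in [Fa.-Ko.], Chapters III, IV and VI. Let $n=\dim V$, let $e$ be the unit, and put $\langle x,y\rangle=\operatorname{tr}(xy)$. We write $L(x)$ for multiplication by $x$, and
$$P(x)=2L(x)^2-L(x^2),\qquad x\,\square\,y=L(xy)+[L(x),L(y)].$$
The cone $\Omega$ of elements with positive eigenvalues is self-dual and homogeneous under $G$. For $g\in G$ we have $\det(gx)=\chi(g)\det x$, where $\chi(g)=(\operatorname{Det}g)^{r/n}$. The group $G$ is the product of the positive dilations and of the connected semisimple group $G^1=\ker\chi$.

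The stabilizer $K$ of $e$ is compact, consists of automorphisms of $V$, and is transitive on ordered Jordan frames. Fix a frame $e_1,\dots,e_r$. If $t_1,\dots,t_r$ are the eigenvalues of $x$, listed in any order, then
$$x\in K\,(t_1e_1+\dots+t_re_r).\tag{1}$$
We denote by $p(x)$ the number of positive eigenvalues of $x$. The complement of $S=\{\det x=0\}$ is the disjoint union of the $G$-stable open sets $\Omega_0,\dots,\Omega_r$, where $\Omega_j$ consists of the invertible elements with $j$ negative eigenvalues.

For $0\le k\le r$, set $W_k=\{x:(e_1+\dots+e_k)x=0\}$. Then $W_r=0$, and for $k<r$ the space $W_k$ is a simple Euclidean Jordan algebra with frame $e_{k+1},\dots,e_r$. If $y\in W_k$, the eigenvalues of $t_1e_1+\dots+t_ke_k+y$ are the $t_i$ together with the eigenvalues of $y$ in $W_k$.

### B. Partial Gauss decomposition.

Let $V=\bigoplus_{i\le j}V_{ij}$ be the Peirce decomposition, and let $d$ be the common dimension of the $V_{ij}$ with $i<j$. Let $A$ be the group of the $P(\sum a_ie_i)$ with $a_i>0$; such an element acts on $V_{ij}$ by $a_ia_j$. For $i<j$, the space $\mathfrak g_{ij}=V_{ij}\,\square\,e_i$ is the root space of the restricted root $(\varepsilon_j-\varepsilon_i)/2$, where $\varepsilon_i(L(e_j))=\delta_{ij}$. Let $N$ be the connected group with Lie algebra $\bigoplus_{i<j}\mathfrak g_{ij}$.

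Then $G=KAN$ is an Iwasawa decomposition. The triangular group $B=AN$ and the group $B^*$ of its adjoints are both transitive on $\Omega$. The centralizer $M$ of $A$ in $K$ fixes each $e_i$. The principal minors $\Delta_1,\dots,\Delta_r=\det$ are $N$-invariant polynomials, and $\Delta_i(\sum t_je_j)=t_1\cdots t_i$.

We use two subgroups of $B$.

- $N_k$ is the connected subgroup with Lie algebra $\bigoplus_{i\le k,\ i<j}\mathfrak g_{ij}$. It is normal in $MAN$.
- $B_k$ is generated by the $\exp\mathfrak g_{ij}$ with $k<i<j$ and the $P(\sum a_ie_i)$ with $a_1=\dots=a_k=1$. It fixes $e_1,\dots,e_k$ and acts on $W_k$ as the triangular group of that algebra.

**Lemma II.1.** *For $0\le k\le r$, the map*
$$\Phi_k:N_k\times(\mathbb R^*)^k\times W_k\to V,\qquad \Phi_k(\nu,t,y)=\nu\,(t_1e_1+\dots+t_ke_k+y),$$
*is a diffeomorphism onto an open subset of $V$.*

*Proof.* The map $\Phi_0$ is the identity. The elements of $N_1$ are the $\exp(2\zeta\,\square\,e_1)$ with $\zeta\in\bigoplus_{j>1}V_{1j}$, and ([Fa.-Ko.], Lemma VI.3.1)
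$$\exp(2\zeta\,\square\,e_1)(te_1+y)=te_1+t\zeta+\big(y+t(e-e_1)\zeta^2\big).$$
The three terms are the Peirce components relative to $e_1$, so we can solve successively for $t$, $\zeta$ and $y$. Thus $\Phi_1$ is a diffeomorphism onto $\{\Delta_1\ne0\}$.

For $k>1$ we have $N_k=N_1\rtimes N'_{k-1}$, where primes refer to the algebra $W_1$, and
$$\Phi_k(\nu_1\nu',t,y)=\Phi_1\big(\nu_1,t_1,\Phi'_{k-1}(\nu',t_2,\dots,t_k,y)\big).$$
The lemma follows by induction. ∎

For symmetric matrices this is the completion of $k$ squares, and $y$ is the Schur complement. If $h$ belongs to $MA$ or to $B_k$, then
$$h\,\Phi_k(\nu,t,y)=\Phi_k(h\nu h^{-1},ht,hy),\tag{2}$$
where $M$ and $B_k$ fix $t$, and $P(\sum a_ie_i)$ multiplies $t_i$ by $a_i^2$.

We treat distributions as generalized functions, so that $G$ acts on $\mathcal D'(V)$ by $g\cdot u=u\circ g^{-1}$. In the coordinates $\Phi_k$, an $N_k$-invariant distribution is independent of $\nu$.

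### C. Spherical representations.

Let $E$ be an irreducible finite-dimensional complex representation of $G$. Dilations act by scalars, so $E$ is irreducible under $G^1$. It is *spherical* if $E^K\neq0$. This property is unchanged by passing to the dual or twisting by a power of $\chi$.

The highest restricted weight space $E^N$ is nonzero and $M$-stable, and $A$ acts on it by a character, which we write
$$\lambda\big(P(\textstyle\sum a_ie_i)\big)=a_1^{-2\mu_1}\cdots a_r^{-2\mu_r}.$$
We use the Cartan–Helgason theorem ([He.], Chapter V, Theorem 4.1): *$E$ is spherical if and only if $M$ acts trivially on $E^N$, and in that case $(\lambda,\alpha)/(\alpha,\alpha)$ is a nonnegative integer for each positive restricted root $\alpha$.* For $\alpha=(\varepsilon_{i+1}-\varepsilon_i)/2$, this integer is $\mu_i-\mu_{i+1}$.

**Lemma II.2.** *If $E$ is spherical, there are a number $\beta\in\mathbb C$ and a nonzero linear map $v\mapsto q_v$ from $E$ to the polynomials on $V$ such that*
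$$g\cdot q_v=\chi(g)^{\beta}q_{gv}\qquad(g\in G,\ v\in E).$$

*Proof.* Choose a nonzero $K$-invariant linear form $\ell$ on $E$, and define a function $F_v$ on $\Omega$ by $F_v(ge)=\ell(g^{-1}v)$. The map $v\mapsto F_v$ is nonzero and equivariant. For $v\in E^N$, evaluation on $NAe=\Omega$ gives
$$F_v=\ell(v)\,\Delta_1^{\mu_1-\mu_2}\cdots\Delta_{r-1}^{\mu_{r-1}-\mu_r}\det{}^{\mu_r}.$$
Put $\beta=\mu_r$ and $q_v=\det^{-\beta}F_v$. The required identity holds on $\Omega$, and $q_v$ is a polynomial for $v\in E^N$. The translates of $E^N$ span $E$, so $q_v$ is a polynomial for every $v$. ∎

### D. Zeta distributions and homogeneous distributions.

For $\operatorname{Re}s>0$, let $|\det|_j^s$ be the function equal to $|\det x|^s$ on $\Omega_j$ and to zero elsewhere. The Cayley identity ([Fa.-Ko.], §VII.1) gives, for large $\operatorname{Re}s$,
$$\det(\partial)\,|\det|_j^{s+1}=(-1)^j\prod_{i=0}^{r-1}\Big(s+1+\frac{id}2\Big)\,|\det|_j^s .$$
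Hence $|\det|_j^s$ extends to a meromorphic family of distributions, for $s\in\mathbb C$. We need no information about its poles.

**Definition II.3** ([Bl.2])**.** *Let $(\pi,L_\pi)$ be an irreducible finite-dimensional complex representation of $G$, and let $s\in\mathbb C$. The space $\mathcal H^s_\pi$ consists of the $L_\pi$-valued distributions $T$ on $V$ such that*
$$\langle T,\phi\circ g^{-1}\rangle=(\operatorname{Det}g)^{rs/n+1}\,\pi(g)\langle T,\phi\rangle$$
*for all $g\in G$ and all test functions $\phi$. The space $\mathcal I_\pi$ is defined by imposing this only for $g\in G^1$.*

For $v\in L_\pi^*$, let $T(v)$ be the scalar distribution $v\circ T$. Since $\langle g\cdot u,\phi\rangle=\operatorname{Det}g\,\langle u,\phi\circ g\rangle$, the condition reads $g\cdot T(v)=\chi(g)^{-s}T(\pi^*(g)v)$. With $E=\pi^*\otimes\chi^{-s}$, we can therefore identify $\mathcal H^s_\pi$ and $\mathcal I_\pi$ with
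$$\mathcal H(E)=\operatorname{Hom}_G(E,\mathcal D'(V)),\qquad \mathcal I(E)=\operatorname{Hom}_{G^1}(E,\mathcal D'(V)).$$
The representation $E$ is spherical exactly when $\pi$ is. The support of $T\in\mathcal I(E)$ is the union of the supports of the $T(v)$, and it is $G^1$-stable.

## III. The upper bound and the condition on the representation.

We first observe that one component of $T$ detects its whole support.

**Lemma III.1.** *Let $T\in\mathcal I(E)$ and let $U\subset V$ be open. If $T(v)$ vanishes on $U$ for some $v\ne0$, then $T$ vanishes on $U$.*

*Proof.* The Lie algebra of $G^1$ acts on distributions by differential operators, so it preserves the subspace $\{v:T(v)|_U=0\}$. As $G^1$ is connected and $E$ is irreducible, this subspace is $0$ or $E$. ∎

**Lemma III.2.** *Let $w$ be a distribution on $V$, supported in $-\overline\Omega$, which each element of $B$ multiplies by a scalar. Then the number*
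$$\gamma(w)=\langle w,\exp\circ\operatorname{tr}\rangle$$
*is well defined, and it vanishes only if $w=0$.*

*Proof.* The group $B$ contains the dilations, so $w$ is homogeneous, hence tempered ([Hö.], Theorem 7.1.18). For $\xi\in\Omega+iV$, the function $\exp\langle\xi,\cdot\rangle$ decreases exponentially on $-\overline\Omega$. The Laplace transform $\widehat w(\xi)=\langle w,\exp\langle\xi,\cdot\rangle\rangle$ is therefore defined and holomorphic on this tube ([Hö.], §7.4), and $\gamma(w)=\widehat w(e)$.

Suppose $\gamma(w)=0$. For $b\in B$, the distribution $b\cdot w$ is a multiple of $w$, so
$$0=\gamma(b\cdot w)=\operatorname{Det}b\ \widehat w(b^*e).$$
Thus $\widehat w$ vanishes on $B^*e=\Omega$, and hence on the tube. On $e+iV$ it is the Fourier transform of $(\exp\circ\operatorname{tr})\,w$, so $w=0$. ∎

Let $\mathcal F_k$ be the space of those $T\in\mathcal H(E)$ whose support lies in $\{x:p(x)\le k\}$. Then
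$$0=\mathcal F_{-1}\subset\mathcal F_0\subset\dots\subset\mathcal F_r=\mathcal H(E).$$

**Proposition III.3.** *For $0\le k\le r$, the quotient $\mathcal F_k/\mathcal F_{k-1}$ has dimension at most one. If it is nonzero, then $E$ is spherical.*

*Proof.* Let $U$ be the open set on which the coordinates $\Phi_k$ are defined and $t_1,\dots,t_k>0$. By (1), every $x$ with $p(x)\ge k$ lies in $KU$.

Take $T\in\mathcal F_k$ and $v\in E^N$. The distribution $T(v)$ is $N$-invariant, so on $U$ it is independent of $\nu$. Applying (2) to the elements of $A$ with $a_{k+1}=\dots=a_r=1$ shows that it is homogeneous of degree $\mu_i$ in each $t_i>0$. Hence
$$T(v)|_U=t_1^{\mu_1}\cdots t_k^{\mu_k}\;w_{T,v}(y)$$
for a unique distribution $w_{T,v}$ on $W_k$. Again by (2),
$$h\cdot w_{T,v}=w_{T,hv}\qquad(h\in B_k\text{ or }h\in M).\tag{3}$$
In particular, the triangular group of $W_k$ multiplies $w_{T,v}$ by scalars.

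If $y$ is in the support of $w_{T,v}$, then $e_1+\dots+e_k+y$ is in the support of $T$. This element has $k+p(y)$ positive eigenvalues, so $p(y)=0$. Thus $w_{T,v}$ is carried by the closed negative cone of $W_k$, and Lemma III.2 applies to it. Put
$$\gamma(T,v)=\gamma(w_{T,v}).$$
(For $k=r$, the distribution $w_{T,v}$ is a number, and we take that number.) This is a bilinear form on $\mathcal F_k\times E^N$, with two properties.

(a) *If $\gamma(T,v)=0$ and $v\ne0$, then $T\in\mathcal F_{k-1}$.* Indeed $w_{T,v}=0$ by Lemma III.2, so $T$ vanishes on $U$ by Lemma III.1, and therefore on $KU$.

(b) *For $m\in M$, we have $\gamma(T,mv)=\gamma(T,v)$.* This follows from (3), because $m$ preserves the trace and the Lebesgue measure of $W_k$.

Fix $v\ne0$. By (a), $\mathcal F_{k-1}$ contains the kernel of the linear form $\gamma(\cdot,v)$, so it has codimension at most one in $\mathcal F_k$.

Now suppose that some $T\in\mathcal F_k$ is not in $\mathcal F_{k-1}$. By (b) we have $\gamma(T,mv-v)=0$ for all $m\in M$ and $v\in E^N$, and (a) forces $mv=v$. So $E$ is spherical by the Cartan–Helgason theorem. ∎

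Summing over $k$, we obtain:

**Theorem III.4.** *The dimension of $\mathcal H(E)$ is at most $r+1$, and $\mathcal H(E)=0$ unless $E$ is spherical.*

## IV. Existence of homogeneous distributions.

Assume that $E$ is spherical, and take $q$ and $\beta$ from Lemma II.2. For $0\le j\le r$, define a meromorphic family of linear maps $Z_j(s):E\to\mathcal D'(V)$ by
$$Z_j(s)(v)=q_v\,|\det|_j^s .$$
For $\operatorname{Re}s>0$, and hence by continuation,
$$g\cdot Z_j(s)(v)=\chi(g)^{\beta-s}\,Z_j(s)(gv).\tag{4}$$
For a vector of polynomials $f=(f_0,\dots,f_r)\in\mathbb C[z]^{r+1}$, put
$$Z_f(z)=\sum_{j=0}^r f_j(z)\,Z_j(\beta+z),$$
and let $\Lambda$ be the set of those $f$ for which $Z_f$ has no pole at $z=0$. By (4), we have $Z_f(0)\in\mathcal H(E)$ for $f\in\Lambda$.

**Proposition IV.1.** *The distributions $Z_f(0)$, for $f\in\Lambda$, form a space of dimension $r+1$.*

*Proof.* The set $\Lambda$ is a $\mathbb C[z]$-submodule of $\mathbb C[z]^{r+1}$, and it contains $z^l\,\mathbb C[z]^{r+1}$ for large $l$. It is therefore free of rank $r+1$, and $\dim\Lambda/z\Lambda=r+1$.

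It remains to see that the kernel of $f\mapsto Z_f(0)$ is $z\Lambda$. It clearly contains $z\Lambda$. Conversely, suppose $Z_f(0)=0$. On $\Omega_j$ we have $Z_f(0)(v)=f_j(0)\,q_v|\det|^\beta$, so $f_j(0)=0$ for every $j$. Thus $f/z$ is a vector of polynomials. The family $Z_{f/z}=Z_f/z$ has no pole at $0$, so $f/z\in\Lambda$. ∎

## V. The dimension theorem and the $G^1$-invariant distributions.

**Theorem V.1.** *Let $s\in\mathbb C$. If $\pi$ is not spherical, then $\mathcal H^s_\pi=0$. If $\pi$ is spherical, then*
$$\dim\mathcal H^s_\pi=r+1,$$
*and every element of $\mathcal H^s_\pi$ is of the form $Z_f(0)$ with $f\in\Lambda$. Moreover, for $0\le k\le r$, the elements supported in $\{p\le k\}$ then form a subspace of dimension $k+1$.*

*Proof.* Apply Theorem III.4 and Proposition IV.1 to $E=\pi^*\otimes\chi^{-s}$. In the spherical case the two bounds agree, so each quotient in Proposition III.3 has dimension exactly one. ∎

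This completes the proof of the main theorem. We now deduce the results of [Bl.2] on $\mathcal I_\pi$ (Theorems III.5 and V.4 there).

The Euler operator $\theta=\sum x_i\,\partial/\partial x_i$ acts on $\mathcal I(E)$ and does not enlarge supports. Since $G$ is the product of $G^1$ and the dilations, the eigenspaces of $\theta$ are the spaces $\mathcal H(E\otimes\chi^\tau)$, $\tau\in\mathbb C$. Replacing $E$ by $E\otimes\chi^\tau$ replaces $\beta$ by $\beta-\tau$, and changes neither $\mathcal I(E)$ nor the $Z_j$.

**Lemma V.2.** *If $T\in\mathcal I(E)$ is supported in $S$, then $Q(\theta)T=0$ for some nonzero polynomial $Q$.*

*Proof.* Suppose $T\neq0$, and let $k<r$ be the largest rank (number of nonzero eigenvalues) occurring in its support. By induction on $k$, it suffices to find $Q\ne0$ such that the support of $Q(\theta)T$ has no point of rank $k$.

By (1) and the action of $A\cap G^1$, every element of rank $k<r$ is $G^1$-conjugate to one of the finitely many points $c=\pm e_1\pm\dots\pm e_k$. So it suffices to find, for each $c$, a polynomial $Q_c\neq0$ such that $Q_c(\theta)T$ vanishes near $c$, and to take their product.

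Choose $v\ne0$ in $E^N$. In the coordinates $\Phi_k$, the distribution $T(v)$ is a distribution $u(t,y)$, and it is supported in $\{y=0\}$ by the choice of $k$. Near $c$ it is therefore a finite sum of terms $u_\alpha(t)\otimes\partial^\alpha\delta(y)$ ([Hö.], Theorem 2.3.5). Each term is an eigenvector of the Euler operator $\theta_y$ of $W_k$. Hence $R(\theta_y)u=0$ near $c$, for some polynomial $R\ne0$.

The element $L(e_{k+1}+\dots+e_r)-\frac{r-k}{r}L(e)$ belongs to the Lie algebra of $A\cap G^1$, so it multiplies $v$ by a scalar. By (2), this means that
$$\theta_yu=\Big(\frac{r-k}r\,\theta+\kappa\Big)u$$
for some constant $\kappa$. As $\theta$ and $\theta_y$ commute, the nonzero polynomial $Q_c(X)=R(\frac{r-k}rX+\kappa)$ satisfies $Q_c(\theta)T(v)=0$ near $c$. Lemma III.1, applied to $Q_c(\theta)T$, finishes the proof. ∎

**Theorem V.3.** *The space $\mathcal I_\pi$ is nonzero if and only if $\pi$ is spherical. In that case, its elements supported in $S$ are exactly the linear combinations of the coefficients of negative order in the Laurent expansions of $Z_0,\dots,Z_r$ at their poles.*

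*Proof.* If $E$ is spherical, then $\mathcal I(E)\supset\mathcal H(E)\neq0$. Conversely, let $T\in\mathcal I(E)$ be nonzero. If $T$ is supported in $S$, then $\theta$ has an eigenvector in $\mathcal I(E)$ by Lemma V.2, and $E$ is spherical by Theorem III.4. Otherwise, by (1), $T$ does not vanish on the image $U$ of $\Phi_r$. For $v\in E^N$, the distribution $T(v)|_U$ depends only on $t$, so it is $M$-invariant by (2). Lemma III.1 gives $mv=v$ for all $m\in M$, and $E$ is again spherical.

Now let $E$ be spherical. The Laurent coefficients of negative order lie in $\mathcal I(E)$ by (4). They are supported in $S$, because the $Z_j$ have no poles on the complement of $S$.

Conversely, let $T\in\mathcal I(E)$ be supported in $S$. By Lemma V.2, it is a finite sum of generalized eigenvectors of $\theta$, each supported in $S$. We may thus assume $D^{l+1}T=0$, where $D=(\theta-\sigma)/r$ for some $\sigma\in\mathbb C$. After twisting $E$, we may also assume that the kernel of $D$ in $\mathcal I(E)$ is $\mathcal H(E)$.

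Formula (4), applied to dilations, then gives $DZ_f(z)=zZ_f(z)$. For $f\in\Lambda$, write $Z_f(z)=\sum_{i\ge0}Z_{f,i}\,z^i$, so that $D^lZ_{f,l}=Z_{f,0}$.

We claim that every $T\in\mathcal I(E)$ with $D^{l+1}T=0$ equals $Z_{f,l}$ for some $f\in\Lambda$. For $l=0$ this is Theorem V.1. For $l>0$, that theorem gives $D^lT=Z_{f',0}$ with $f'\in\Lambda$, so $D^l$ kills $T-Z_{f',l}$. By induction this difference equals $Z_{f'',l-1}=Z_{zf'',l}$, and we take $f=f'+zf''$.

Write $f_j=\sum_i f_{j,i}z^i$. On $\Omega_j$ we have
$$0=T(v)=q_v\,|\det|^{\beta}\sum_{i=0}^{l}f_{j,i}\,\frac{(\log|\det|)^{\,l-i}}{(l-i)!},$$
so $f_{j,i}=0$ for all $i\le l$. Therefore $T$, the coefficient of $z^l$ in $\sum_j f_j(z)Z_j(\beta+z)$, involves only coefficients of negative order of the $Z_j$. ∎

**Remark V.4.** The paper [Bl.2] also determines the exact pole orders of combinations of the zeta distributions, and the ranks of the supports of their Laurent coefficients. Those computations serve there as steps towards the dimension theorem. Our argument does not use them and does not reprove them.
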